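\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{enumitem,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\by}{{\bf y}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\begin{document}

\title[Sharp concentration of posterior model probabilities]{Sharp concentration of posterior model probabilities and normalized $L_0$ criteria under correlated designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast posterior model probabilities and normalized $L_0$ criteria concentrate on the true model in Gaussian regression with a fixed design. For known error variance we prove that, among designs sharing a smallest eigenvalue, the orthogonal one is least favourable up to a universal constant factor. A version for sparse eigenvalues covers $p\gg n$. It gives the worst-case $L_1$ rate up to constants, and shows that the beta-min threshold of the orthogonal design suffices, with its exact constant, under arbitrary correlation. The sparse eigenvalue must be of high enough order. We find the critical order, and the larger threshold that applies below it. The results cover Zellner's prior with uniform, Beta-Binomial or Complexity model priors, and the BIC, RIC and EBIC. The threshold extends, to first order, to unknown variance.
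\end{abstract}

\maketitle

Bayesian model selection and normalized $L_0$ criteria spread a unit of probability over subsets of covariates. \citet{rossell} proposed to study the expected probability $\Err$ that falls outside the true model $M_t$, and showed that $2\Err$ bounds the frequentist probability of selecting a wrong model. In an orthogonal design $\Err$ reduces to a calculation with independent coordinates. In a correlated design the available bounds are much weaker, and it is not clear whether correlation or the proofs are to blame. Our goal is to answer this question.

To fix ideas, consider a regression with $n$ observations, unit error variance, $p_t$ active covariates and $p_0=p-p_t$ inactive ones. Suppose that each included variable lowers the log-score of a model by $\kappa$. Let $\mu^2=n\rho\min_j(\theta_j^*)^2$, where the minimum runs over the active coefficients and $\rho$ is the smallest eigenvalue of their normalized Gram matrix after projecting out any $d$ inactive columns. In the orthogonal design $\Err$ vanishes when $\eps=p_0e^{-\kappa}\sqrt\kappa$ vanishes and $\mu$ exceeds
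\begin{equation}\label{eq:thr}
\sqrt{2\kappa}+\sqrt{2\log p_t}.
\end{equation}
We prove that the same holds for every design, provided that $d\ge 25p_t\kappa^2/\log^2(1/\eps)$. For a Complexity prior such a $d$ is typically a constant multiple of $p_t$. We also obtain the rate of $\Err$, with matching lower bounds, and show that the requirement on $d$ cannot be dropped.

We review the closest work. \citet{narisetty}, \citet{castillo} and \citet{yang} proved consistency under diffuse or strongly sparse priors. \citet{rossell} allowed for milder priors and gave rates. His bounds involve powers $\alpha<1$ of the prior odds and of the non-centrality parameters, or factors that grow with the largest model size. The sharpest general-design result on $\Err$ that we know is that of \citet{rognon}, for $L_0$ criteria with known variance. With a single penalty, and $d$ equal to the largest model size, their Assumption A2 asks that $\mu$ exceed \eqref{eq:thr} multiplied by
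\begin{equation}\label{eq:loss}
\left(\frac{6\kappa}{\kappa-\log p_0}\right)^{1/2}.
\end{equation}
This factor is larger than $\sqrt6$, and it diverges for the penalties $\kappa\sim\log p_0$ that are best at detecting weak signals. Their bound on the selection error decays no faster than $(p_0e^{-\kappa})^{1/2}$. For correlated designs, \citet{wainwright}, \citet{guo}, \citet{roy23}, \citet{gao} and \citet{zhang26} give conditions for subset selection that hold up to constant factors. Sharp constants have been obtained for orthogonal or nearly orthogonal designs: see \citet{butucea} for the sequence model, \citet{ndaoudtsy} and \citet{roy22} for independent Gaussian covariates, and \citet{ndaoud} for vanishing restricted isometry constants.

Section \ref{sec:approach} sets notation and describes our approach, and Section \ref{sec:cond} gives the priors and conditions. Section \ref{sec:model} bounds the probability of a single model. Section \ref{sec:global} contains the main result, Theorem \ref{thm:main}, and the results on its tightness. Section \ref{sec:unknown} treats unknown variance and Section \ref{sec:disc} concludes. All proofs are in the supplementary material that follows.

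\section{Approach}\label{sec:approach}

\subsection{Definitions and notation}
Let $X$ be a fixed $n\times p$ matrix. We identify a model $M_m$ with a set $m\subseteq\{1,\ldots,p\}$ of $p_m$ columns, and write $H_m$ for the projection onto the span of $X_m$. After rescaling to unit error variance, the data satisfy
$$\by=X_t\theta^*+z,\qquad z\sim N(0,I_n),$$
where all $p_t\ge1$ entries of $\theta^*$ are non-zero and $p_0=p-p_t\ge1$. The candidate models include $M_t$, and $\bar p$ is their largest size.

A model $m$ is described by the set $R=t\setminus m$ that it removes and the set $A=m\setminus t$ that it adds. We always write $r=|R|$ and $s=|A|$. Following \citet{rossell}, $S$ is the set of \emph{spurious} models, with $r=0$ and $s\ge1$, and $S^c$ the set of \emph{non-spurious} models, with $r\ge1$. Put
$$\RSS_m=\|(I-H_m)\by\|^2,\quad W_{mt}=\RSS_t-\RSS_m,\quad \lambda_{tm}=\|(I-H_m)X_t\theta^*\|^2 .$$

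Until Section \ref{sec:unknown} the variance is known, and $p(M_m\mid\by)$ is proportional to the odds
\begin{equation}\label{eq:odds}
O_m=w_m\exp(aW_{mt}/2).
\end{equation}
Here $a\in(0,1]$, $w_t=1$, and $w_m=0$ if $m$ is not a candidate. We use the same notation for posterior probabilities and for normalized $L_0$ criteria. The quantity of interest is
$$\Err=E\{1-p(M_t\mid\by)\}.$$
We write $\zeta$ for a standard Normal variable, $\bar\Phi(x)=P(\zeta>x)$ and $x_+=\max\{x,0\}$. In asymptotic statements all quantities may depend on $n$, and $x\ll y$ means $x/y\to0$.

\subsection{$L_1$ convergence}
For any collection $\mathcal A$ of models other than $M_t$, and any $\alpha\in(0,1]$,
\begin{equation}\label{eq:frac}
P(\mathcal A\mid\by)\le\min\Big\{1,\sum_{m\in\mathcal A}O_m\Big\}\le\sum_{m\in\mathcal A}O_m^\alpha .
\end{equation}
This is the fractional moment device of \citet{gallager}. It handles spurious models well, but no sum of pairwise comparisons can reach \eqref{eq:thr} in general. Even in an orthogonal design with equal coefficients, each of the $p_tp_0$ models that swap one variable beats $M_t$ with probability at least $\bar\Phi(\mu/\sqrt2)$. A pairwise sum therefore needs $\mu^2\ge(4-o(1))\log(p_tp_0)$.

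We proceed in three steps. First, for each $R$ we build one linear statistic that detects its omission, whatever variables are added. It is a debiased estimate in the spirit of \citet{zhangzhang}. Second, we note that the event on which all these statistics are large enough is a convex set $K$ of noise vectors. Third, for each $A$ we replace the noise by the smallest element of $K$ that gives the same odds to all submodels of $t\cup A$. Convexity implies that the squared residual norm of this element obeys the $\chi^2_s$ bound on exponential moments. Thus $A$ costs no more than it does in a spurious model, and $R$ is paid for only once.

\section{Conditions for consistency}\label{sec:cond}

\subsection{Priors and $L_0$ penalties}
Zellner's prior $N(0,\tau n(X_m'X_m)^{-1})$ on full-rank candidates gives \eqref{eq:odds} with $a=\tau n/(1+\tau n)$ and $w_m=(1+\tau n)^{(p_t-p_m)/2}p(M_m)/p(M_t)$. An $L_0$ criterion gives $a=1$, and $\log w_m$ is the difference between the penalties of $M_t$ and $M_m$. The usual choices take the form
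\begin{equation}\label{eq:family}
w_m=b^{\,p_t-p_m}\left[\binom p{p_t}\Big/\binom p{p_m}\right]^\xi,\qquad b>0,\quad \xi\in[0,1].
\end{equation}
The uniform model prior has $(b,\xi)=(\sqrt{1+\tau n},0)$. The Complexity prior with parameter $c$ has $(p^c\sqrt{1+\tau n},1)$, and $c=0$ is the Beta-Binomial(1,1) prior. The BIC, RIC and EBIC have $(\sqrt n,0)$, $(p,0)$ and $(\sqrt n,\xi)$.

Our upper bounds use only the following condition, which we assume throughout.

\begin{enumerate}[label=(C)]
\item There are $\delta\in(0,1]$ and $\kappa\ge\max\{2,\log(p_0/\delta)\}$ such that, for all $m$,
$$w_m\le c_se^{r\kappa},\qquad\text{where } c_s=\delta^s\Big/\binom{p_0}s .$$
\end{enumerate}
Thus $\delta$ bounds the total weight of the models that add one variable, and $e^\kappa$ bounds the reward for removing one. Define
$$\eps=\delta\sqrt\kappa,\qquad g=\log(1/\eps).$$
Note that $g\le\kappa$, and that (C) remains true if $\kappa$ is increased.

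\begin{lemma}\label{lem:family}
The weights \eqref{eq:family} satisfy (C) with $\delta=p_0^{1-\xi}(p_t+1)^\xi/b$ and $\kappa=\log b+\xi\log(ep/p_t)$, whenever these values satisfy $\delta\le1$ and $\kappa\ge2$.
\end{lemma}

For \eqref{eq:family} we always use these values. Some statements also need a mild second condition.
\begin{enumerate}[label=(B)]
\item $p_t\le p_0$ and $(1-a)\kappa\le1$.
\end{enumerate}
The last inequality is void for $L_0$ criteria and reads $\kappa\le1+\tau n$ for Zellner's prior. It implies that $\sqrt{2\kappa/a}=\sqrt{2\kappa}+O(\kappa^{-1/2})$.

\subsection{Signal strength}
For $d\ge1$ define
$$\rho_d=\min_{B\cap t=\emptyset,\ |B|\le d}\lambda_{\min}\!\left(\frac{X_t'(I-H_B)X_t}{n}\right),\qquad \mu_d=\sqrt{n\rho_d}\,\min_{j\in t}|\theta_j^*| .$$
When all models of size at most $\bar p$ are candidates, $\rho_{\bar p}$ is the eigenvalue used by \citet{rognon}. The quantity $\rho_d$ is no smaller than the smallest sparse eigenvalue of $X'X/n$ of order $p_t+d$, and it puts no constraint on the correlations among inactive columns. Since $\lambda_{tm}$ is the minimum of $\|(I-H_A)X_t\beta\|^2$ over vectors with $\beta_R=\theta_R^*$,
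\begin{equation}\label{eq:lam}
\lambda_{tm}\ge r\mu_d^2\qquad\text{whenever } s\le d .
\end{equation}

The cost of missing one variable of strength $\mu\ge0$ is measured by
$$\psi(\mu)=E\min\Big\{1,\ e^{\kappa-a(\mu+\zeta)_+^2/2}\Big\},\qquad I(\mu)=\min\Big\{\tfrac12\big(\mu-\sqrt{2\kappa/a}\big)_+^2,\ a\kappa\Big\}.$$
Lemma \ref{lem:psi} shows that $\bar\Phi(\mu-\sqrt{2\kappa/a})\le\psi(\mu)\le e^{-I(\mu)}$.

\section{Model-specific rates for regression}\label{sec:model}

We begin with a Chernoff bound. It is elementary, and we record it because it complements the main theorem when $\bar p$ is small. It decays exponentially in $\lambda_{tm}$, whereas Proposition 2 of \citet{rossell} decays exponentially in $\lambda_{tm}^\gamma$ for $\gamma<1$.

\begin{prop}\label{prop:pair}
For every $m\ne t$ and $\alpha\in(0,1)$,
$$E\,p(M_m\mid\by)\le E\,O_m^\alpha\le w_m^\alpha(1-\alpha)^{-s/2}\exp\{-a\alpha(1-\alpha)\lambda_{tm}/2\}.$$
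If $g\ge3$ and $\beta=\min\{1/2,(g-2)/\kappa\}$, then
$$E\,P(S^c\mid\by)\le2\Big[\exp\Big\{p_t\,e^{-(1-\beta)(a\beta\mu_{\bar p}^2/2-\kappa)}\Big\}-1\Big].$$
\end{prop}

For $a=1$ and $g\to\infty$, non-spurious models are thus discarded as soon as $\beta\mu_{\bar p}^2-2\kappa-4\log p_t\to\infty$. For linear penalties with $g\gg\log\kappa$, this is already weaker than the condition given by \eqref{eq:loss}. It still pays a factor $1/\beta$, which we remove next.

\section{Global rates for regression}\label{sec:global}

\subsection{Spurious models}

\begin{thm}\label{thm:spur}
For every design and every $\bar p$, $\ E\,P(S\mid\by)\le5\eps$.
\end{thm}

For the Beta-Binomial prior the bound is
$$5(p_t+1)\left(\frac{\log(ep\sqrt{1+\tau n}/p_t)}{1+\tau n}\right)^{1/2}.$$
The corresponding bound of \citet[Section 5.2]{rossell} is larger by a power of $\bar p-p_t$ and a logarithmic factor. With $\tau=1$, spurious models vanish whenever $p_t^2\log(pn)\ll n$, with no restriction on $\bar p$.

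\subsection{All models}
Our main result is non-asymptotic and assumes nothing beyond (C).

\begin{thm}\label{thm:main}
The following bounds hold for every design, every $\theta^*$ and every $\bar p$.
\begin{enumerate}
\item With $\rho=\rho_{p_0}$,
$$\Err\le13\,\eps+6\sum_{j\in t}\psi\big(\sqrt{n\rho}\,|\theta_j^*|\big).$$
\item For every $d\ge1$,
$$\Err\le10\,\eps\exp\Big\{4\kappa\sqrt{p_t/d}\Big\}+4p_t\,\psi(\mu_d)\exp\big\{p_te^{-I(\mu_d)}\big\}.$$
\end{enumerate}
\end{thm}

Part (i) is mainly of interest when $p\le n$. Part (ii) covers $p\gg n$, and $d$ may be chosen freely, independently of $\bar p$. Its last exponential factor is bounded once $\mu_d$ reaches the threshold.

\begin{cor}\label{cor:thr}
Assume (B), $\eps\to0$ and $d\ge25p_t\kappa^2/g^2$. Let
$$\Delta=\mu_d-\sqrt{2\kappa/a}-\sqrt{2\log p_t}.$$
If $\Delta\to\infty$, or if $p_t\to\infty$ and $\liminf\Delta>0$, then $\Err\to0$.
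\end{cor}

For instance, take the linear penalty $\kappa=\log p_0+\log\log p_0$. The threshold is then $\sqrt{2\log p_0}+\sqrt{2\log p_t}+o(1)$, the exact recovery boundary of the sequence model \citep{butucea}. It is attained under arbitrary correlation, by a criterion that does not use the signal strength or $\rho_d$.

\subsection{Tightness}

\begin{thm}\label{thm:lower}
Assume \eqref{eq:family} and (B). Suppose that $X_t$ has full rank, that its span contains no inactive column, and that all models with $r+s=1$ are candidates. There is a universal $c>0$ such that the following hold.
\begin{enumerate}
\item For every such design, $\Err\ge c\,\delta\sqrt{\log(e/\delta)}$.
\item If the cosines between the vectors $(I-H_t)x_l$, $l\notin t$, are at most $1/(2\kappa)$ in absolute value, then $\Err\ge c\min\{1,\eps\}$.
\item If $X_t'X_t=n\rho I$, then $\Err\ge c\min\{1,\sum_{j\in t}\psi(\sqrt{n\rho}\,|\theta_j^*|)\}$.
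\end{enumerate}
\end{thm}

The design $X'X=n\rho I$ satisfies both (ii) and (iii). Comparing with Theorem \ref{thm:main}(i), \emph{any design with $\rho_{p_0}\ge\rho$ has an error $\Err$ at most a universal constant times that of this orthogonal design, for every $\theta^*$.} The next corollary is the high-dimensional counterpart.

\begin{cor}\label{cor:rate}
Assume \eqref{eq:family} and (B), and that all full-rank models of size at most $\bar p>p_t$ are candidates. Suppose that $n\ge p$ or $n>p_t+16\kappa^2\log p$. If $d\ge p_t\kappa^2$ and $\mu\ge\sqrt{2\kappa/a}+\sqrt{2\log p_t}$, then
$$\sup_{(X,\theta^*):\ \mu_d\ge\mu}\Err\ \asymp\ \min\{1,\ \eps+p_t\psi(\mu)\},$$
with universal constants.
\end{cor}

Theorem \ref{thm:lower} also shows that Corollary \ref{cor:thr} is sharp. The condition $\eps\to0$ is necessary in the orthogonal design. With equal coefficients, that design has $\Err\ge c\min\{1,p_t\bar\Phi(\Delta+\sqrt{2\log p_t})\}$. This stays away from zero if $p_t$ is bounded and $\Delta$ is bounded above, or if $p_t\to\infty$ and $\limsup\Delta<0$.

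\subsection{The order of the eigenvalue}
One would like Corollary \ref{cor:thr} to hold with $d=\bar p$, whatever the value of $\bar p$. This is false. The requirement on $d$ is most demanding when $g\ll\kappa$, and in that regime we can say exactly what happens.

\begin{thm}\label{thm:phase}
Let $a=1$ and $w_m=e^{-\kappa(p_m-p_t)}$ for all models of size at most $\bar p\le p_0$. Suppose that $\log(p_t\kappa)\ll g\ll\kappa$, and that $\bar pg/(p_t\kappa)$ tends either to $\infty$ or to $1$. Fix $\eta\in(0,1)$ and put
$$\mu_*^2=2\kappa\max\Big\{1,\ \frac{p_t\kappa^2}{\bar p\,g^2}\Big\}.$$
\begin{enumerate}
\item If $\mu_{\bar p}^2\ge(1+\eta)\mu_*^2$, then $\Err\to0$, whatever the design.
\item If $n\ge p$, there are $(X,\theta^*)$ with $\mu_{\bar p}^2\ge(1-\eta)\mu_*^2$ for large $n$, such that $\Err\to1$ and the selected model is wrong with probability tending to one.
\end{enumerate}
\end{thm}

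Here \eqref{eq:thr} is $\sqrt{2\kappa}\,(1+o(1))$, so the orthogonal threshold takes over exactly at $\bar p\sim p_t\kappa^2/g^2$. In particular, the exponent $\kappa\sqrt{p_t/d}$ in Theorem \ref{thm:main}(ii) has the right order. At the other end, $\bar p\sim p_t\kappa/g$, the threshold is $\mu_*^2\sim2\kappa^2/g$ and Proposition \ref{prop:pair} is sharp. A diverging factor such as \eqref{eq:loss} is therefore real for small $\bar p$, and disappears for large $\bar p$.

\section{Unknown variance}\label{sec:unknown}

With Zellner's prior and an $\mathrm{IG}(a_\phi/2,l_\phi/2)$ prior on the error variance, the odds are
\begin{equation}\label{eq:unk}
O_m=w_m\left(\frac{T_t}{T_m}\right)^{\nu/2},\qquad T_m=l_\phi+\|\by\|^2-a\|H_m\by\|^2,\qquad\nu=n+a_\phi ;
\end{equation}
see \citet[Section 3.2]{rossell}. We keep $a_\phi$ fixed and measure $l_\phi$ in units of the true variance. The $L_0$ criteria that maximize over the variance correspond to $a=1$ and $a_\phi=l_\phi=0$.

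\begin{thm}\label{thm:unk}
Consider the odds \eqref{eq:unk}.
\begin{enumerate}
\item If $n\ge2\bar p+2\kappa$, then $E\,P(S\mid\by)\le7\eps\exp\{\kappa(2\bar p+a_\phi)/n\}$.
\item Suppose that $\eps\to0$, $p_t\le p_0$, $a\to1$, and
$$l_\phi+(1-a)\|X_t\theta^*\|^2\ll n,\qquad \bar p\kappa\ll ng,\qquad p_t\kappa^3\ll ng^2 .$$
If $d\ge25p_t\kappa^2/g^2$ and $\mu_d\ge(1+\eta)(\sqrt{2\kappa}+\sqrt{2\log p_t})$ for a fixed $\eta>0$, then $\Err\to0$.
\end{enumerate}
\end{thm}

The first displayed condition prevents the prior from inflating the variance estimate. When $g\asymp\kappa$ the other two reduce to $\bar p\ll n$ and $p_t\kappa\ll n$.

\section{Discussion}\label{sec:disc}

Once an eigenvalue of sufficient order is accounted for, correlation does not slow the concentration of posterior probabilities or raise the signal that they need. Mild priors such as the Beta-Binomial lower the threshold \eqref{eq:thr}. In exchange, they require the active variables to be distinguishable from larger sets of inactive ones, and Theorem \ref{thm:phase} quantifies this trade for linear penalties. The known-variance results also hold when the mean has a further component orthogonal to all columns of $X$, since such a component leaves $W_{mt}$ unchanged.

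Some questions remain open. For $p_t\kappa^2/g^2\ll d\ll p_t\kappa^2$ our bound on the first term of the rate is $\eps^{1-o(1)}$, so it is not sharp up to a constant factor. We have not found the constant in Theorem \ref{thm:phase} for other bounded values of $\bar pg/(p_t\kappa)$. For unknown variance we obtain the threshold only to first order. We have not treated non-local priors or correlated errors.

\section*{Supplementary material}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}

\section{Auxiliary results}

Condition (C) gives $c_s\ge(\delta/p_0)^s\ge e^{-s\kappa}$. Hence, for $\alpha\in(0,1]$,
\begin{equation}\label{eq:cs}
\binom{p_0}sc_s^\alpha\le\big(\delta e^{(1-\alpha)\kappa}\big)^s .
\end{equation}
We often use that $\min\{1,\sum_{s\ge1}x^s\}\le2x$ for $x\ge0$, and that $\sum_{R\subseteq t}e^{r\kappa}=(1+e^\kappa)^{p_t}\le e^{2p_t\kappa}$. We regard $\RSS_m$ and $W_{mt}$ as functions of the noise $z$.

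\begin{lemma}\label{lem:convex}
Let $K\subseteq\mathbb R^n$ be closed and convex. Let $A$ be a set of $s$ inactive variables and $q=t\cup A$. For $z\in K$, let $z^A$ be the point of smallest norm in $\{z'\in K:H_qz'=H_qz\}$, and put $F_A=\|(I-H_t)z^A\|^2$. Then
$$W_{mt}(z)=F_A-\RSS_m(z^A)\qquad\text{for all }m\subseteq q,$$
and for $\beta\in[0,1)$,
$$E\big[1(z\in K)\,e^{\beta F_A/2}\big]\le(1-\beta)^{-s/2}.$$
\end{lemma}

\begin{proof}
For $m\subseteq q$, the quantity $W_{mt}=\|H_m\by\|^2-\|H_t\by\|^2$ depends on $z$ only through $H_qz$. Since $\RSS_t(z^A)=F_A$, the first claim follows.

Now condition on $H_qz$. The event $z\in K$ says that the independent Gaussian vector $(I-H_q)z$ lies in a closed convex set. If this set is non-empty, its distance from the origin is $D=\|(I-H_q)z^A\|$, a function of $H_qz$. The set lies in a half-space at distance $D$ when $D>0$, so in all cases its probability is at most $e^{-D^2/2}$. Finally $F_A=V+D^2$, where $V=\|(H_q-H_t)z\|^2$ is chi-square with at most $s$ degrees of freedom. The expectation is thus at most $Ee^{\beta V/2}\le(1-\beta)^{-s/2}$.
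\end{proof}

\begin{lemma}\label{lem:dual}
Suppose that $\rho=\rho_d>0$. For $\omega\in\mathbb R^t$ and a set $B$ of at most $d$ inactive variables, let
$$u(\omega,B)=\sqrt{n\rho}\,(I-H_B)X_t\,[X_t'(I-H_B)X_t]^{-1}\omega .$$
\begin{enumerate}
\item The vector $u=u(\omega,B)$ lies in the span of $X_{t\cup B}$ and satisfies $X_B'u=0$, $X_t'u=\sqrt{n\rho}\,\omega$ and $\|u\|\le\|\omega\|$.
\item For each unit vector $\omega$ there is a set $B$ with $|B|\le d/2$ and the following property. For every set $A$ of $s\le d/2$ inactive variables, $u(\omega,B\cup A)-u(\omega,B)$ is orthogonal to $X_t$ and has squared norm at most $2s/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate, since $\|u\|^2=n\rho\,\omega'[X_t'(I-H_B)X_t]^{-1}\omega$.

For (ii), let $B$ maximize $\|u(\omega,B)\|^2-2|B|/d$ over $|B|\le d$. The maximum is non-negative and $\|u(\omega,B)\|\le1$, so $|B|\le d/2$. Thus $B\cup A$ competes in the maximization, and $\|u(\omega,B\cup A)\|^2-\|u(\omega,B)\|^2\le2s/d$. By (i), the difference of the two vectors is orthogonal to $X_{t\cup B}$, and therefore to $u(\omega,B)$. Pythagoras' theorem gives the claim.
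\end{proof}

\begin{lemma}\label{lem:shift}
Let $y_i\ge0$ and $b_i$ be finite families with $\sum_ie^{b_i-y_i^2/2}\le1$ and $\sum_ie^{b_i}\le e^\Lambda$, where $\Lambda>0$. For every $x\ge0$,
$$\sum_i\exp\{b_i-(y_i-x)_+^2/2\}\le\exp\{x\sqrt{2\Lambda}\}.$$
\end{lemma}

\begin{proof}
Put $\gamma=x/\sqrt{2\Lambda}$. The claim is trivial if $\gamma=0$ or $\gamma\ge1$. Otherwise $y^2\le(y-x)_+^2/(1-\gamma)+x^2/\gamma$ for $y\ge0$, and hence $(y-x)_+^2\ge(1-\gamma)y^2-x^2/\gamma$. By H\"older's inequality the sum is at most
$$e^{x^2/(2\gamma)}\Big(\sum_ie^{b_i-y_i^2/2}\Big)^{1-\gamma}\Big(\sum_ie^{b_i}\Big)^{\gamma}\le e^{x^2/(2\gamma)+\gamma\Lambda}=e^{x\sqrt{2\Lambda}}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:psi}
For $\mu\ge0$ we have $\bar\Phi(\mu-\sqrt{2\kappa/a})\le\psi(\mu)\le e^{-I(\mu)}$. If $r\ge1$ and $Y$ is Gaussian with mean at least $\sqrt r\mu$ and variance at most $1$, then
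$$E\min\{1,e^{r\kappa-aY_+^2/2}\}\le2\sqrt r\,e^{-(r-1)I(\mu)}\psi(\mu).$$
\end{lemma}

\begin{proof}
Let $x_0=\sqrt{2\kappa/a}$. The lower bound comes from the event $\mu+\zeta\le x_0$. Define
$$J(x)=(ax_+^2/2-\kappa)_++(x-\mu)^2/2\ \ge\ ax_0(x-x_0)_++(x-\mu)^2/2 .$$
The minimum of the right-hand side is $(\mu-x_0)_+^2/2$ if $\mu-x_0\le ax_0$. Otherwise it is at least $a^2x_0^2/2=a\kappa$. Hence $J\ge I(\mu)$. Since $J$ is $1$-strongly convex, $J(x)\ge I(\mu)+(x-x^*)^2/2$, where $x^*$ is its minimizer. This gives $\psi(\mu)=(2\pi)^{-1/2}\int e^{-J}\le e^{-I(\mu)}$.

The function $\Psi(y)=\min\{1,e^{r\kappa-ay_+^2/2}\}$ is non-increasing. Therefore
$$E\Psi(Y)\le E\Psi(\sqrt r\mu-|\zeta|)\le2E\Psi(\sqrt r\mu+\zeta)=2\sqrt{\frac r{2\pi}}\int e^{-rJ(x)}dx .$$
To conclude, use $rJ\ge J+(r-1)I(\mu)$.
\end{proof}

\section{Proof of Lemma \ref{lem:family}}

Counting in two ways the pairs $(t,m)$ with given sizes and overlap, we obtain
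$$\binom{p_0}s\frac{\binom p{p_t}}{\binom p{p_m}}=\frac{\binom{p_m}s\binom{p-p_m}r}{\binom{p_t}r}\le(p_t+1)^s\Big(\frac{ep}{p_t}\Big)^r .$$
The inequality uses $\binom{p_m}s\le\binom{p_t+s}s\le(p_t+1)^s$ and $p_t(p_t-1)\cdots(p_t-r+1)\ge(p_t/e)^r$. Raise it to the power $\xi$ and multiply by $\binom{p_0}s^{1-\xi}b^{r-s}\le p_0^{(1-\xi)s}b^{r-s}$. The result is $\binom{p_0}sw_m\le\delta^se^{r\kappa}$. Finally, $\delta e^\kappa/p_0=[ep(p_t+1)/(p_0p_t)]^\xi\ge1$. \qed

\section{Proofs of Proposition \ref{prop:pair} and Theorem \ref{thm:spur}}

Let $v=(I-H_m)X_t\theta^*$. Then
$$W_{mt}=-\lambda_{tm}-2\ip vz+\|H_mz\|^2-\|H_tz\|^2\le-\lambda_{tm}-2\ip vz+\|(H_m-H_{m\cap t})z\|^2 .$$
The last term is chi-square with at most $s$ degrees of freedom. It is independent of $\ip vz$, because $v$ is orthogonal to $X_m$. Hence $Ee^{xW_{mt}/2}\le(1-x)^{-s/2}e^{-x(1-x)\lambda_{tm}/2}$ for $x\in(0,1)$. Taking $x=a\alpha$ proves the first claim of Proposition \ref{prop:pair}.

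For the second claim take $\alpha=1-\beta$ and note that $\beta\ge1/\kappa$. By \eqref{eq:frac}, \eqref{eq:lam} and \eqref{eq:cs},
$$E\,P(S^c\mid\by)\le\sum_{s\ge0}\big(\eps e^{\beta\kappa}\big)^s\sum_{r\ge1}\binom{p_t}re^{-r(1-\beta)(a\beta\mu_{\bar p}^2/2-\kappa)} .$$
The claim follows because $\eps e^{\beta\kappa}\le e^{-2}$.

For Theorem \ref{thm:spur} take $\alpha=1-1/(2\kappa)$. By \eqref{eq:cs}, the spurious models that add $s$ variables contribute at most $(\sqrt{2e}\,\eps)^s$ to the expectation of \eqref{eq:frac}. Hence $E\,P(S\mid\by)\le2\sqrt{2e}\,\eps\le5\eps$. \qed

\section{Proof of Theorem \ref{thm:main}}

Since $\psi(0)\ge1/2$, we may assume that the relevant eigenvalue $\rho$ is positive. Both parts use the following fact. Let $Y_i$ be affine functions of $z$ and let $r_i\ge1$. Then
\begin{equation}\label{eq:K}
K=\Big\{z:\sum_i\exp\{r_i\kappa-a(Y_i)_+^2/2\}\le1\Big\}
\end{equation}
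is closed and convex. Indeed, on $K$ every term is at most $1$, so $Y_i\ge\sqrt{2r_i\kappa/a}\ge1/\sqrt a$, and $y\mapsto e^{-ay^2/2}$ is convex on $[1/\sqrt a,\infty)$.

\subsection{Part (ii)}
Write $\mu=\mu_d$ and $\sigma=\sqrt{p_t/d}$. As $\eps\ge e^{-\kappa}$, the bound is trivial if $\sigma>1/2$, so assume that $\sigma\le1/2$. For a set $A$ of inactive variables, let $\Omega_A$ be the sum of $O_m$ over the non-spurious models with $m\setminus t=A$. For any event $K$ and any $\alpha\in(0,1]$,
\begin{equation}\label{eq:split}
E\,P(S^c\mid\by)\le P(z\notin K)+E\min\{1,\Omega_\emptyset\}+\min\Big\{1,\sum_{A\ne\emptyset}E[1(z\in K)\,\Omega_A^\alpha]\Big\}.
\end{equation}

\emph{Step 1: the set $K$.} For non-empty $R\subseteq t$, let $\omega_R$ be the unit vector that is proportional to $\theta^*$ on $R$ and is zero elsewhere. Let $B_R$ be the set given by Lemma \ref{lem:dual}(ii) for $\omega_R$, and define
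$$Y_R(z)=\ip{u(\omega_R,B_R)}{X_t\theta^*+z}.$$
This variable has mean $\sqrt{n\rho}\,\|\theta_R^*\|\ge\sqrt r\mu$ and variance at most $1$. Let $K$ be the set \eqref{eq:K} for the family $(Y_R,|R|)$. By Lemma \ref{lem:psi} and $\binom{p_t}r\sqrt r\le p_t^r/(r-1)!$,
\begin{equation}\label{eq:PK}
P(z\notin K)\le\sum_{R\neq\emptyset}E\min\{1,e^{r\kappa-a(Y_R)_+^2/2}\}\le2p_t\psi(\mu)\exp\{p_te^{-I(\mu)}\}.
\end{equation}

\emph{Step 2: submodels of $M_t$.} Let $m=t\setminus R$. The vector $u(\omega_R,\emptyset)$ lies in the span of $X_t$, is orthogonal to $X_m$, and has norm at most $1$. Hence
$$-W_{mt}=\|(H_t-H_m)\by\|^2\ge\ip{u(\omega_R,\emptyset)}{\by}^2 .$$
The last inner product has the same mean as $Y_R$ and variance at most $1$. So $E\min\{1,\Omega_\emptyset\}$ is also bounded by the right-hand side of \eqref{eq:PK}.

\emph{Step 3: a deterministic bound.} Fix $A$ with $s\ge1$ and a point $z\in K$. Take $z^A\in K$ and $F=F_A$ from Lemma \ref{lem:convex}. We claim that
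\begin{equation}\label{eq:det}
\Omega_A\le c_s\exp\{(1+2\sigma)F/2+2\sigma s\kappa\}.
\end{equation}
If $s>d/2$, use $W_{mt}\le F$. This gives $\Omega_A\le c_se^{F/2+2p_t\kappa}$, and \eqref{eq:det} follows from $2p_t\le4\sigma^2s\le2\sigma s$.

Now let $s\le d/2$ and $m=(t\setminus R)\cup A$. The vector $u'=u(\omega_R,B_R\cup A)$ is orthogonal to $X_m$ and has norm at most $1$. Its difference with $u(\omega_R,B_R)$ is orthogonal to $X_t$ and has squared norm at most $2s/d$. Therefore
$$\RSS_m(z^A)^{1/2}\ge\ip{u'}{X_t\theta^*+z^A}\ge Y_R(z^A)-\sqrt{2sF/d}.$$
Lemma \ref{lem:convex} and (C) now give
$$\Omega_A\le c_se^{F/2}\sum_{R\neq\emptyset}\exp\Big\{r\kappa-\frac a2\Big(Y_R(z^A)-\sqrt{2sF/d}\Big)_+^2\Big\}.$$
Since $z^A\in K$, Lemma \ref{lem:shift} applies with $y_R=\sqrt a\,Y_R(z^A)$, $x=\sqrt{2asF/d}$ and $\Lambda=2p_t\kappa$. It bounds the sum by $\exp\{\sigma\sqrt{8sF\kappa}\}\le\exp\{\sigma(F+2s\kappa)\}$. This proves \eqref{eq:det}.

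\emph{Step 4: summing over $A$.} Take $\alpha=(1-1/(2\kappa))/(1+2\sigma)$, so that $(1-\alpha)\kappa\le1/2+2\sigma\kappa$. By \eqref{eq:det}, Lemma \ref{lem:convex} and \eqref{eq:cs},
$$\sum_{|A|=s}E[1(z\in K)\,\Omega_A^\alpha]\le\binom{p_0}sc_s^\alpha\,e^{2\sigma s\kappa}(2\kappa)^{s/2}\le\big(\sqrt{2e}\,\eps e^{4\sigma\kappa}\big)^s .$$
The last term of \eqref{eq:split} is thus at most $5\eps e^{4\sigma\kappa}$. Adding Steps 1 and 2 and Theorem \ref{thm:spur} proves Part (ii).

\subsection{Part (i)}
Let $B$ be the set of all inactive variables. For $j\in t$ let $Y_j=\ip{u(\omega_{\{j\}},B)}{\by}$ and $U_j=\exp\{\kappa-a(Y_j)_+^2/2\}$. Put $K=\{z:\sum_jU_j\le1\}$, and let $\Sigma$ denote the sum of the $\psi$ terms in the statement. Lemma \ref{lem:psi} with $r=1$ gives $P(z\notin K)\le2\Sigma$.

The map $\omega\mapsto u(\omega,B)$ is linear. For every unit $\omega$ supported on $R$, the vector $u(\omega,B)$ is orthogonal to $X_m$ and has norm at most $1$. Maximizing over $\omega$ yields $\RSS_m\ge\sum_{j\in R}Y_j^2$, for every value of the noise.

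Redefine $\Omega_A$, for $A\ne\emptyset$, to include the spurious model $t\cup A$. Then \eqref{eq:split} holds with $\Err$ on the left. For $z\in K$, Lemma \ref{lem:convex} gives
$$\Omega_A\le c_se^{F_A/2}\prod_{j\in t}\big(1+U_j(z^A)\big)\le e\,c_se^{F_A/2}.$$
With $\alpha=1-1/(2\kappa)$, the last term of \eqref{eq:split} is at most $2e\sqrt{2e}\,\eps\le13\eps$.

Finally, define $U_j^0$ in the same way as $U_j$, with $\emptyset$ in place of $B$. Combining Step 2 with the maximization over $\omega$ gives $\Omega_\emptyset\le\prod_j(1+U_j^0)-1$. Since $\min\{1,e^x-1\}\le2\min\{1,x\}$, we get $E\min\{1,\Omega_\emptyset\}\le4\Sigma$. \qed

\section{Proof of Theorem \ref{thm:lower}}

Let $h(x)=x/(1+x)$. Then $\Err\ge Eh(V)$ whenever $0\le V\le\sum_{m\ne t}O_m$. Adding one variable has weight $\delta/p_0$, which lies in $[e^{-\kappa},4e\cdot e^{-\kappa}]$ by the proof of Lemma \ref{lem:family} and $p_t\le p_0$. Removing one variable has weight $b[(p_0+1)/p_t]^\xi\ge e^\kappa/6$. For $l\notin t$ we have $W_{t\cup l,t}=z_l^2$, where $z_l$ is the coordinate of $z$ along $(I-H_t)x_l$.

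(i) By concavity of $h$,
$$\Err\ge Eh(\delta e^{a\zeta^2/2})\ge\tfrac12E\min\{1,\delta e^{a\zeta^2/2}\}\ge\delta/2 .$$
Restrict the second expectation to $\zeta^2\le2\log(1/\delta)\le2\kappa$, where $a\zeta^2/2\ge\zeta^2/2-1$ by (B). This gives also $\Err\ge e^{-1}\delta\sqrt{\log(1/\delta)/\pi}$, and (i) follows.

For the other parts, let $V=\sum_iV_i$ with $V_i\in[0,1]$ and $EV_iV_k\le5\,EV_i\,EV_k$ for $i\ne k$. By Cauchy--Schwarz,
\begin{equation}\label{eq:second}
Eh(V)\ge\frac{(EV)^2}{EV+EV^2}\ge\frac{EV}{2+5EV}\ge\frac{\min\{1,EV\}}7 .
\end{equation}

(ii) Take $V_l=e^{-1-\kappa+z_l^2/2}1(z_l^2\le2\kappa)$. Then $EV=2p_0e^{-1-\kappa}\sqrt{\kappa/\pi}$, which is at least a constant times $\eps$. Let $\varrho$ be the correlation of $z_l$ and $z_k$, so that $|\varrho|\le1/(2\kappa)\le1/4$. On $[-\sqrt{2\kappa},\sqrt{2\kappa}]^2$, their joint density is at most $(1-\varrho^2)^{-1/2}\exp\{2\kappa|\varrho|/(1-\varrho^2)\}\le5$ times the product of the marginals. Hence \eqref{eq:second} applies.

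(iii) Here $-W_{t\setminus j,t}=(m_j+\zeta_j)^2$, where $m_j=\sqrt{n\rho}\,|\theta_j^*|$ and the $\zeta_j$ are independent standard Normals. Take $V_j=\frac16\min\{1,e^{\kappa-a(m_j+\zeta_j)^2/2}\}$. By log-concavity of $\bar\Phi$, the interval $[-\sqrt{2\kappa},0)$ carries at least half of the probability that $m_j+\zeta_j<0$. So $EV_j\ge\psi(m_j)/12$, and \eqref{eq:second} applies again. \qed

\section{Proofs of Corollaries \ref{cor:thr} and \ref{cor:rate}}

Under (B), $a\kappa\ge\kappa-1\ge\log p_t+\log(1/\delta)-1$. In Corollary \ref{cor:thr}, the first term of Theorem \ref{thm:main}(ii) is at most $10e^{-g/5}$. The assumptions give $I(\mu_d)-\log p_t\to\infty$, so the second term vanishes by Lemma \ref{lem:psi}.

In Corollary \ref{cor:rate} we have $4\kappa\sqrt{p_t/d}\le4$ and $p_te^{-I(\mu_d)}\le e$, which gives the upper bound. For the lower bound take $X_t'X_t=nI$, all coefficients equal to $\mu/\sqrt n$, and inactive columns orthogonal to $X_t$. Then $\mu_d=\mu$. If $n\ge p$, choose the inactive columns mutually orthogonal. Otherwise draw them as random sign vectors in an orthonormal basis of the complement of $X_t$. By Hoeffding's inequality, a given cosine exceeds $1/(2\kappa)$ in absolute value with probability at most $2e^{-(n-p_t)/(8\kappa^2)}<2p^{-2}$. So some draw satisfies Theorem \ref{thm:lower}(ii). Parts (ii) and (iii) of that theorem complete the proof. \qed

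\section{Proof of Theorem \ref{thm:phase}}

Write $\mu=\mu_{\bar p}$ and $\ell=\log(p_t\kappa)$. Note that $\ell\to\infty$ and $p_0=e^{\kappa-g}/\sqrt\kappa$.

\subsection{Part (i)}
Theorem \ref{thm:spur} handles the spurious models. If $\bar pg/(p_t\kappa)\to1$, then $\mu_*^2\sim2\kappa^2/g$ and Proposition \ref{prop:pair} handles the others. So assume that $\bar p\gg p_t\kappa/g$. Fix $\gamma>0$ with $(1+\gamma)^2<1+\eta$, and put $s_r=(1+\gamma)r\kappa/g$.

Use Proposition \ref{prop:pair} with $\alpha=1-1/(2\kappa)$, discarding the term in $\lambda_{tm}$. The models with $r\ge1$ and $s>s_r$ then contribute at most
$$\sum_{r\ge1}p_t^re^{r\kappa}\sum_{s>s_r}(\sqrt{2e}\,e^{-g})^s\le\sum_{r\ge1}e^{-(\gamma-o(1))r\kappa}\to0 .$$

Now fix $R\neq\emptyset$ and $s\le s_r$. Let $N=\lfloor\bar p/(s+1)\rfloor$, which tends to infinity uniformly. Let $\mathcal W$ be the set of vectors $X_t\theta^*-X_m\beta$, where $\beta$ is arbitrary and $m$ removes $R$ and adds $s$ variables. By \eqref{eq:lam}, the average of any $N$ elements of $\mathcal W$ has squared norm at least $r\mu^2$.

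We use Maurey's empirical method \citep{pisier}. Let $\mathcal C$ be the closed convex hull of $\{(x,\|x\|^2):x\in\mathcal W\}$, and consider on $\mathcal C$ the function
$$(v,k)\mapsto(1-1/N)\|v\|^2+k/N .$$
At a finite convex combination, it equals the expected squared norm of the average of $N$ independent draws. Hence it is at least $r\mu^2$ on $\mathcal C$. Since $k\ge\|v\|^2$ on $\mathcal C$, its minimum $Q\ge r\mu^2$ is attained at some $(v,k)$, and $\|v\|^2\le Q$. The first-order condition is $2(1-1/N)\ip v{x-v}+(\|x\|^2-k)/N\ge0$, which rearranges to
$$\|x\|^2\ge Q+(1-1/N)\|x-v\|^2\qquad\text{for all }x\in\mathcal W .$$
Recall that $\RSS_m$ is the minimum of $\|x+z\|^2$ over $x=X_t\theta^*-X_m\beta$. Let $P$ be the projection onto the span of $X_{t\cup A}$ and $v$. Inserting the last inequality and minimizing over $x-v$ in that span gives
$$W_{mt}\le-Q-2\ip vz+\frac N{N-1}\|(P-H_t)z\|^2+\frac{\|H_tz\|^2}{N-1}.$$
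Here $\|(P-H_t)z\|^2$ is chi-square with at most $s+1$ degrees of freedom.

The vector $v$ depends only on $(R,s)$. Let $G$ be the event that $\|H_tz\|^2\le p_t\ell$ and that $-\ip vz\le\|v\|\sqrt{6r\ell}$ for all these pairs. For each $r$ there are at most $3e^{(r+1)\ell}$ pairs, and each fails with probability at most $e^{-3r\ell}$. So $P(G)\to1$. On $G$ we have $-Q-2\ip vz\le-(1-o(1))r\mu^2$, because $\mu^2\ge2\kappa\gg\ell$.

Take $\alpha=(1-1/(2\kappa))(1-1/N)$. Summing over the at most $p_t^rp_0^s$ models with given $(r,s)$, we obtain
\begin{align*}
\log\sum_mE[1_G\,O_m^\alpha]&\le r\kappa-sg+\frac{s\kappa}N-(1-o(1))\frac{r\mu^2}2+O\Big(r\ell+s+\frac{p_t\ell}N\Big)\\
&\le r\kappa-sg+\frac{s^2\kappa}{\bar p}-(1-o(1))\frac{r\mu^2}2 ,
\end{align*}
uniformly in $r$ and $s\le s_r$. The second line uses $1/N\sim(s+1)/\bar p$, $\ell\ll g$, $\bar p\gg p_t\kappa/g$ and $s^2\kappa/\bar p\le(1+\gamma)^2r\mu_*^2/2$.

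The function $r\kappa-sg+s^2\kappa/\bar p$ is convex in $s$. At $s=0$ and at $s=s_r$ it is at most $(1+\gamma)^2r\mu_*^2/2$. The display is therefore at most $-cr\kappa$ for some fixed $c>0$. Since $\sum_r(s_r+1)e^{-cr\kappa}\to0$, Part (i) follows.

\subsection{Part (ii)}
If $\mu_*^2=2\kappa$, take an orthogonal design with $\mu^2=2(1-\eta)\kappa$. Removing the weakest variable gives odds $e^{\kappa-(\mu+\zeta)^2/2}$, which diverge in probability.

Otherwise fix $\gamma\in(0,1)$ with $(1-\gamma)^2>1-\eta$, and let $s=\lfloor(1-\gamma)p_t\kappa/g\rfloor$. For large $n$ we have $s\le\bar p$. Take orthonormal vectors $e_1,\ldots,e_p$ and put $v=p_t^{-1/2}\sum_{j\in t}e_j$. Define
$$x_j=\sqrt n\,e_j\ \ (j\in t),\qquad x_l=\sqrt n\,(v+e_l)\ \ (l\notin t),\qquad X_t\theta^*=s\sqrt{2\kappa}\,v .$$
For a set $B$ of inactive variables, $\|(I-H_B)v\|^2=1/(1+|B|)$. The directions in the span of $X_t$ that are orthogonal to $v$ are also orthogonal to $X_B$. So $\rho_{\bar p}=1/(1+\bar p)$ and
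$$\mu^2=\frac{2\kappa s^2}{p_t(1+\bar p)}\sim(1-\gamma)^2\mu_*^2 .$$

Let $z_l=\ip{e_l}z$ and $x=\sqrt{2\kappa}-(1+\gamma)g/\sqrt{2\kappa}$. The number of inactive $l$ with $z_l\ge x$ is Binomial with mean $p_0\bar\Phi(x)=e^{\gamma g-o(g)}\gg s$. With probability tending to one, there is thus a set $A$ of $s$ such variables. The fit $\sqrt{2\kappa}\sum_{l\in A}(v+e_l)$ leaves the residual $z-\sqrt{2\kappa}\sum_{l\in A}e_l$. Hence the model $m=A$ satisfies
$$\log O_m\ge s\sqrt{2\kappa}\,x-s\kappa-\tfrac12\|H_tz\|^2+(p_t-s)\kappa\ge\gamma^2p_t\kappa-\tfrac12\|H_tz\|^2 ,$$
which diverges in probability. \qed

\section{Proof of Theorem \ref{thm:unk}}

\subsection{Part (i)}
Let $m$ be a candidate with $s\ge1$ and let $q=t\cup A$. Then $T_t/T_m\le T_t/T_q\le\RSS_t/\RSS_q$. The ratio $\RSS_q/\RSS_t$ is a product of at most $s$ independent $\mathrm{Beta}(x_i,1/2)$ variables, with $x_i\ge(n-2\bar p)/2$.

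Define $\alpha$ by $\alpha\nu=(1-1/(2\kappa))(n-2\bar p)$, and put $y_i=x_i-\alpha\nu/2$. Then $y_i\ge x_i/(2\kappa)\ge1/2$. Since $\Gamma(x+1/2)\le\sqrt x\,\Gamma(x)$, the moment of order $-\alpha\nu/2$ of the $i$th factor is
$$\frac{\Gamma(x_i+1/2)\,\Gamma(y_i)}{\Gamma(x_i)\,\Gamma(y_i+1/2)}\le\frac{\sqrt{x_i(y_i+1/2)}}{y_i}\le2\sqrt\kappa .$$
Also $(1-\alpha)\kappa\le1/2+\Lambda$, where $\Lambda=\kappa(2\bar p+a_\phi)/n$. By \eqref{eq:cs}, for $s\le\bar p$,
\begin{equation}\label{eq:beta}
\sum_{|A|=s}E\big[c_s(\RSS_t/\RSS_{t\cup A})^{\nu/2}\big]^\alpha\le\big(2\sqrt e\,\eps e^\Lambda\big)^s .
\end{equation}
Summing over $s\geq1$ proves Part (i), because $4\sqrt e\le7$.

\subsection{Part (ii)}
We may assume that $\eta\le1/10$. The assumptions give $\bar p+\kappa\ll n$ and $\Lambda\ll g$. Let $s_0=4p_t\kappa/g$. For $s>s_0$ we have $\sum_Re^{r\kappa}\le e^{sg/2}$. By \eqref{eq:beta}, the models with $s>s_0$ contribute at most $\sum_{s\ge1}(2\sqrt e\,e^{-g/2+\Lambda})^s\to0$.

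For the remaining models, choose a sequence $\gamma$ with
$$\max\{n^{-1/2},\ p_t\kappa^2/(ng)\}\ll\gamma\ll g/\kappa .$$
This is possible because $p_t\kappa^3\ll ng^2$. We have $T_t=l_\phi+\RSS_t+(1-a)\|H_t\by\|^2$. So there is $\gamma'\to0$ such that $(1-\gamma)\nu\le T_t\le(1+\gamma')\nu$ with probability tending to one. Moreover,
$$P\Big(\max_{m:\ s\le s_0}W_{mt}>\gamma\nu\Big)\le\sum_{s\le s_0}p_0^s\,2^{s/2}e^{-\gamma\nu/4}\to0 ,$$
since $s_0\kappa\ll\gamma n$. Work on the intersection of these two likely events.

Put $a_+=1/(1-2\gamma)$ and $a_-=a/(1+\gamma+\gamma')$. We have $T_m=T_t-aW_{mt}$. Apply $\log u\le u-1$ to $u=T_t/T_m$ when $0\le W_{mt}\le\gamma\nu$ and when $-\gamma\nu\le W_{mt}\le0$. Use monotonicity when $W_{mt}<-\gamma\nu$. This gives
$$O_m\le w_m\big[e^{a_+W_{mt}/2}+e^{a_-W_{mt}/2}+e^{-a_-\gamma\nu/2}\big].$$
The third terms add up to at most $2e^{2p_t\kappa-a_-\gamma\nu/2}\to0$. The second terms are odds of the form \eqref{eq:odds}. For the first terms, $a_+\ge1$ implies
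$$\min\Big\{1,\sum_mw_me^{a_+W_{mt}/2}\Big\}\le\min\Big\{1,\sum_mw_m^{1/a_+}e^{W_{mt}/2}\Big\}.$$
The weights $w_m^{1/a_+}$ satisfy (C) with $\delta e^{2\gamma\kappa}$ in place of $\delta$, because $c_s\ge e^{-s\kappa}$.

Since $\min\{1,x\}\le2x/(1+x)$, it suffices to show that $\Err\to0$ in these two known-variance problems. Apply Theorem \ref{thm:main}(ii) to each, with $(1+\eta)\kappa$ in place of $\kappa$. The first term of the bound is $O(e^{-g+2\gamma\kappa+0.88g})\to0$. In both problems the parameter $a$ tends to $1$, and $\log p_t\le\kappa$. The assumption on $\mu_d$ then gives $I(\mu_d)\ge\log p_t+c\kappa$ for a fixed $c>0$ and large $n$. The second term vanishes by Lemma \ref{lem:psi}. \qed

\end{document}
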